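\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathcal Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\p}{\partial}

\begin{document}
\title{Generalized Hermite polynomials, resolvents, and Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
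\maketitle

\begin{abstract}
We determine the Galois group of the generalized Hermite polynomial $H_{m,n}$ when $\max(m,n)$ is large, apart from an explicit set containing $O(\log^2N)$ pairs of size at most $N$. Up to bounded index, the group is the full wreath product allowed by the symmetry of the roots.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Generalized Hermite polynomials}
Let $m,n$ be positive integers. Define $h_j(x)$ by $\sum_jh_j(x)t^j=e^{xt-t^2/2}$, with $h_j=0$ for $j<0$, so that $He_j=j!\,h_j$ is the monic Hermite polynomial. The \emph{generalized Hermite polynomial} is
\begin{equation}\label{def}
H_{m,n}(x)=\prod_{i=0}^{m-1}\prod_{j=1}^{n}(i+j)\cdot\det\bigl(h_{n+i-j}(x)\bigr)_{i,j=0}^{m-1}.
\end{equation}
It is monic of degree $mn$ and is proportional to the Wronskian of $He_n,\dots,He_{n+m-1}$. The factors $i+j$ in \eqref{def} are the hook lengths of the $m\times n$ rectangle. These polynomials give the rational solutions of Hermite type of the fourth Painlev\'e equation \cite{NY,Cl}. They are also moments of characteristic polynomials \cite{BH}:
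\begin{equation}\label{gue}
H_{m,n}(x)=\mathbb E\det(x-X)^m,
\end{equation}
where $X$ is an $n\times n$ GUE matrix with $\mathbb E|X_{ij}|^2=1$.

Transposing the rectangle gives
\begin{equation}\label{dual}
H_{n,m}(x)=(-\sqrt{-1})^{mn}H_{m,n}(\sqrt{-1}\,x).
\end{equation}
Let $\varepsilon\in\{0,1\}$ be the parity of $mn$. Put $\nu=2$ if $m\ne n$ and $\nu=4$ if $m=n$. Then
\[
H_{m,n}(x)=x^\varepsilon R_{m,n}(x^\nu),\qquad d:=\deg R_{m,n}=(mn-\varepsilon)/\nu .
\]
By \cite[Theorem~1]{BDS},
\begin{equation}\label{const}
R_{m,n}(0)=\pm\,(\text{product of the odd hook lengths}).
\end{equation}
Denote by $\Z$ the set of nonzero roots of $H_{m,n}$ and by $G$ its Galois group over $\QQ$. The roots are simple (Lemma~\ref{pade}), so $\Z$ consists of $d$ orbits of the group $\mu_\nu$ of $\nu$-th roots of unity. The permutations of $\Z$ commuting with $\mu_\nu$ form the group
\[
W=\mu_\nu\wr S_d,
\]
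which contains the Galois group of $H_{m,n}$ over $\QQ(\mu_\nu)$. Its commutator subgroup $[W,W]$ has index $2\nu$. It consists of the elements with even underlying permutation whose $\mu_\nu$-components have product~$1$.

For the classical polynomials $H_{1,n}=He_n$, Schur proved irreducibility and showed that $R_{1,n}$ has symmetric Galois group for large $n$ \cite{S31}. Roberts \cite{Ro} found a product formula for the discriminant of $H_{m,n}$. It involves only primes below $m+n$, so these polynomials define lightly ramified algebras of large degree. Grosu and Grosu \cite{GG} raised the irreducibility problem for Wronskians of Hermite polynomials and solved it for $H_{2,n}$ when $n+1$ is a square. We know of no published determination of $G$ for an infinite family with $m,n\ge2$. For recent work on the arithmetic of Legendre and Jacobi polynomials see \cite{De,Ng}.

\subsection{From roots to resolvents}
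Put $M=m+n-1$. Let $\kk$ be an algebraically closed field whose characteristic is zero or an odd prime $p\ge m+n$. For $x\in\kk$ and polynomials $U(t),V(t)$ consider the equation
\begin{equation}\label{wr}
(t-x)UV+U'V-UV'=t^M .
\end{equation}

\begin{lemma}\label{pade}
The polynomial $H_{m,n}$ has $mn$ distinct roots in $\kk$. An element $x\in\kk$ is a root if and only if \eqref{wr} has a solution
\[
U=\sum_{k=0}^{n-1}u_kt^{n-1-k},\qquad V=\sum_{l=0}^{m-1}v_lt^{m-1-l},\qquad u_0=v_0=1,\quad U(0)V(0)\ne0 ,
\]
and this solution is unique. Moreover, the sum of $u_kv_l$ over all roots vanishes for $(k,l)\ne(0,0)$.
\end{lemma}

Over $\mathbb C$, the description of the roots by such a pair is due to Masoero and Roffelsen \cite{MR}. We prove the lemma in Section~\ref{sec-pade}, since we also need it in positive characteristic. We regard $x,u_k,v_l$ as functions on the set of roots, set $u_k=v_l=0$ outside the indicated ranges, and write $\Tr$ for summation over the roots.

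\begin{definition}
Put $\psi_{kl}=u_kv_l$. The \emph{resolvent} of a root is
\[
t^{1-M}U(t)V(t)=\sum_{i\ge0}g_it^{-i},\qquad g_i=\sum_{k+l=i}\psi_{kl}.
\]
\end{definition}

Indeed, $U$ and $Ve^{xt-t^2/2}$ solve one second order ODE in $t$, and the resolvent is $t$ times their product divided by their Wronskian. Working with the expansion of this quantity at infinity, rather than with individual solutions, is the resolvent method of \cite{GD,BDY}. For us its advantage is that $g_i$ is much smaller than its summands.

\subsection{Main results}
In view of \eqref{dual} we state the results for $m\le n$. Let
\[
\mathcal E=\{(4,\,z-2),\ (z-2,\,z+2)\ :\ z=2^a3^b\}.
\]

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that, whenever $1\le m\le n$, $n\ge n_0$ and $(m,n)\notin\mathcal E$,
\[
G\supset[W,W].
\]
In particular, the Galois group of $R_{m,n}$ is $A_d$ or $S_d$.
\end{theorem}

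What remains of $G$ is an abelian question. For $m\ne n$, for instance, $G$ is determined by the square classes of $(-1)^dR_{m,n}(0)$ and of the discriminant of $R_{m,n}$. These are explicit by \eqref{const} and \cite{Ro}.

On the set $\mathcal E$ we obtain less.

\begin{proposition}\label{exc}
Let $(m,n)\in\mathcal E$ and $n\ge n_0$. Then $G$ is transitive on $\Z$. Either $G\supset[W,W]$, or $G$ preserves a partition of the roots of $R_{m,n}$ into pairs.
\end{proposition}

\begin{remark}
We have not excluded the second alternative in Proposition~\ref{exc}. We give no value for $n_0$; the proof uses the Siegel--Walfisz theorem. It also uses the classification of finite simple groups, through \cite{Ma}.
\end{remark}

The main step shows that certain traces of the $\psi_{kl}$ are integers too divisible for their size, and so vanish. This is the usual scheme of a transcendence proof. The passage from Newton polygons to elements of $G$ follows Schur and Coleman \cite{S31,Co}.

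\subsection{Application to the poles of Painlev\'e IV rationals}
The roots of $H_{m,n}$ are, up to scale, poles of rational Painlev\'e IV functions, and they lie close to a lattice \cite{Cl,MR}. Theorem~\ref{main} shows that the only exact linear relations among them are those forced by symmetry.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}, let $\xi_1,\dots,\xi_d$ represent the $\mu_\nu$-orbits in $\Z$. Then $\xi_1,\dots,\xi_d$ are linearly independent over every solvable Galois extension $F$ of $\QQ$.
\end{corollary}

\begin{proof}
The perfect group $[W,W]$ is contained in the Galois group over $F$. It contains the element changing the signs of $\xi_a$ and $\xi_b$ only. Hence a relation $\sum c_i\xi_i=0$ gives $c_a\xi_a+c_b\xi_b=0$ for all $a\ne b$, and all $c_i$ vanish.
\end{proof}

\paragraph{Organization of the paper.}
Section~\ref{sec-alg} describes the algebra of functions on the roots. Section~\ref{sec-loc} estimates these functions at each place of $\QQ$. Section~\ref{sec-van} proves the vanishing of traces and deduces that $G$ has no system of few blocks. The remaining block systems are treated in Section~\ref{sec-main}, where the proof of Theorem~\ref{main} is completed.

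\section{The algebra of functions on the roots}\label{sec-alg}
In this section $m,n\ge1$ are arbitrary and $\kk$ is as in Lemma~\ref{pade}.

\subsection{Proof of Lemma \ref{pade}}\label{sec-pade}
Let $T(x)$ be the matrix in \eqref{def}, and let $E=\sum_{j\le M}h_jt^j$. Then $E'=(x-t)E+O(t^M)$. A nonzero vector in $\ker T(x)$ is the coefficient vector of a polynomial $V$ of degree $<m$ such that
\begin{equation}\label{appr}
EV=\widetilde U+O(t^{M+1}),\qquad \deg\widetilde U<n,\quad \widetilde U\ne0 .
\end{equation}
Differentiation shows that the left side of \eqref{wr}, evaluated on $(\widetilde U,V)$, is $O(t^M)$. Its degree is exactly $\deg\widetilde U+\deg V+1\le M$. Therefore $\deg V=m-1$ and $\deg\widetilde U=n-1$, and the kernel is a line. Take $V$ monic and write $\widetilde U=\kappa U$ with $U$ monic. Then \eqref{wr} holds.

We have $\kappa U(0)=V(0)$. If this were zero, then for the pair $(U/t,V/t)$ the left side of \eqref{wr} would be $O(t^{M-1})$ by \eqref{appr}, whereas it equals $t^{M-2}$. So $U(0)V(0)\ne0$.

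Conversely, \eqref{wr} with $U(0)V(0)\neq0$ gives $(EV/U)'=O(t^M)$. Since $1,\dots,M$ are invertible, \eqref{appr} follows. This proves the criterion and the uniqueness.

At a root, the right kernel of $T$ is spanned by $\mathbf c=(v_{m-1},\dots,v_0)^{\top}$. As $T$ is a Toeplitz matrix, its left kernel is spanned by $\mathbf w=(v_0,\dots,v_{m-1})$. From $dh_j/dx=h_{j-1}$ and \eqref{appr} we get $T'\mathbf c=(\kappa,0,\dots,0)^\top$, so $\mathbf wT'\mathbf c=\kappa\ne0$. Hence the root is simple, and the residue of $T^{-1}$ there is $\mathbf{cw}/\kappa$.

Let $\mathbf r_k$ be the row $(h_{n-1-k-j})_{j=0}^{m-1}$. By \eqref{appr}, $\mathbf r_k\mathbf c=\kappa u_k$. So the $l$-th entry of $\mathbf r_kT^{-1}$ is a rational function of $x$ with residue $u_kv_l$ at each root. By Cramer's rule and $\deg h_j=j$, it is $O(x^{-k-l-1})$ at infinity. Its residues therefore sum to zero when $k+l>0$. \qed

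\subsection{Recursion relations}
Put $b=u_1$.

\begin{lemma}
For all $k,l\ge0$,
\begin{align}
(k+1)u_{k+1}&=(b+kx)u_k-(n-k)(m+k)u_{k-1},\label{ru}\\
(l+1)v_{l+1}&=((l+1)x-b)v_l+(m-l)(n+l)v_{l-1},\label{rv}\\
(k+l+1)x\psi_{kl}&=(k+1)\psi_{k+1,l}+(l+1)\psi_{k,l+1}\notag\\
&\quad+(n-k)(m+k)\psi_{k-1,l}-(m-l)(n+l)\psi_{k,l-1}.\label{grid}
\end{align}
\end{lemma}

\begin{proof}
Apply $t\p_t-M$ to \eqref{wr}. The result is $(\mathcal L_0U)V=U\mathcal L_1V$, where
\[
\mathcal L_0=t\p_t^2-(M+xt-t^2)\p_t,\qquad \mathcal L_1=t\p_t^2-(M-xt+t^2)\p_t+(M-1)t-Mx .
\]
By \eqref{wr}, $U$ and $V$ are coprime. Hence for some constant $\beta$,
\begin{equation}\label{ode}
\mathcal L_0U=((n-1)t+\beta)U,\qquad \mathcal L_1V=((n-1)t+\beta)V .
\end{equation}
Comparing coefficients gives $\beta=-b-(n-1)x$, and then \eqref{ru} and \eqref{rv}. Multiplying these by $v_l$ and $u_k$ respectively and adding gives \eqref{grid}.
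\end{proof}

\begin{example}
For $m=n=2$ we have $U=t+b$ and $V=t+x-b$. Equation \eqref{wr} says that $2b=x-x^3$ and $b(x-b)=x^2$, with $x\ne0$. This recovers $H_{2,2}=x^4+3$.
\end{example}

\subsection{The degree filtration}
Let $F_D$ be the space of functions on the roots given by polynomials in $x,b$ of degree at most $D$.

\begin{lemma}\label{filt}
The $\psi_{kl}$ with $0\le k<n$, $0\le l<m$ form a basis of the functions on the roots, and those with $k+l\le D$ span $F_D$. A function $f$ lies in $F_D$ if and only if $\Tr(f\psi_{kl})=0$ for all $k+l>D$.
\end{lemma}

\begin{proof}
By \eqref{ru} and \eqref{rv}, $\psi_{kl}\in F_{k+l}$. By \eqref{grid} and \eqref{ru}, multiplication by $x$ or $b$ preserves the span of the $\psi_{kl}$ and changes $k+l$ by at most one. Since $x$ separates the $mn$ roots, the first two claims follow.

If $f\in F_D$ and $k+l>D$, then $f\psi_{kl}$ has no component along $\psi_{00}$, so its trace is zero by Lemma~\ref{pade}. The converse follows by counting dimensions, as the trace form is nondegenerate.
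\end{proof}

\begin{lemma}\label{idem}
Let $D\ge1$ and $2D<\max(m,n)$. If $f\in F_D$ satisfies $f(f-x)=0$, then $f=0$ or $f=x$.
\end{lemma}

\begin{proof}
Let $\mu=\min(m,n)$. Let $\Phi\in\kk[x,b]$ be the polynomial $u_n$ defined by \eqref{ru} if $\mu=n$, and the polynomial $v_m$ defined by \eqref{rv} otherwise. It vanishes at every root, and its leading form is a product of $\mu$ distinct linear forms.

The polynomials of degree at most $2D$, taken modulo $\Phi$, map onto $F_{2D}$. Both spaces have dimension $\sum_{j\le2D}\min(j+1,\mu)$, so this map is bijective. Represent $f$ by a polynomial $\gamma$ of least degree. Then $\Phi$ divides $\gamma(\gamma-x)$.

If $\deg\gamma\ge2$, the squarefree leading form of $\Phi$ divides that of $\gamma$, and the degree of $\gamma$ can be lowered. Thus $\deg\gamma\le1$, and either $\gamma(\gamma-x)=0$ or $\mu\le2$. In the second case $\Phi$ is linear, or is proportional to one of
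\[
b(b+x)-(m+1),\qquad (x-b)(2x-b)+(n+1)
\]
with nonzero constant term. So $\Phi$ is irreducible and divides $\gamma$ or $\gamma-x$.
\end{proof}

\subsection{Moments of the resolvent}
For a polynomial $f$ in one variable put $g_i[f]=\sum_{k+l=i}f(k)\psi_{kl}$. The next lemma recovers the $\psi_{kl}$ from the resolvent.

\begin{lemma}\label{mom}
In characteristic zero, if $f$ has rational coefficients and $\deg f\le\delta$, then $g_i[f]$ is a rational linear combination of the functions $x^jg_{i'}$ with
\[
0\le j\le\delta,\qquad i+j\le i'\le i+2\delta .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{grid} by $f(k)$ and sum over $k+l=i+1$. This gives
\[
g_i[f^-]=(i+2)\,x\,g_{i+1}[f]-g_{i+2}[f^+],
\]
where
\begin{align*}
f^+(k)&=kf(k-1)+(i+2-k)f(k),\\
f^-(k)&=(n-k-1)(m+k+1)f(k+1)-(m-i+k-1)(n+i-k+1)f(k).
\end{align*}
If $f$ is monic of degree $\delta$, then $\deg f^+\le\delta$, while $f^-$ has degree $\delta+1$ and leading coefficient $-(2i+4+\delta)$. The claim follows by induction on $\delta$, for all $i$ at once.
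\end{proof}

\section{Local estimates}\label{sec-loc}
From now on $m\le n$ and $n\ge2$. Roots are taken in $\overline\QQ\subset\mathbb C$ and are denoted by $\xi$. By uniqueness, the functions $u_k,v_l$ commute with the Galois action. For each prime $p$ we fix a valuation $\ord$ on $\overline\QQ$ with $\ord p=1$.

\subsection{The archimedean place}
\begin{lemma}\label{arch}
There is $\rho=O(\sqrt{n\log n})$ such that at every root, for $i=k+l\ge1$,
\[
|\xi|\le\rho,\qquad |\psi_{kl}|\le(6n\rho/i)^i,\qquad |g_i|\le2(2\rho)^i .
\]
\end{lemma}

\begin{proof}
Write \eqref{wr} as $t^M/(UV)=t-\xi+S(t)$, with $S=U'/U-V'/V$. Put $X_0^2=4M\log(1+2M)$.

Given $X>0$, remove from $[X,2X]$ the points within $X/(4M)$ of $|\lambda|$, for each of the $M-1$ zeros $\lambda$ of $UV$. At least half of the interval remains. On the remainder, the integral of each $1/|r-|\lambda||$ is at most $2\log(1+2M)$. So there is $r\in[X,2X]$ with $|S|\le X_0^2/X$ on $|t|=r$.

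If $|\xi|>3X_0$, take $X=|\xi|/3$. Then $t^M/(UV)$ has winding number $0$ on this circle, so $UV$ has $M$ zeros, which is impossible. Hence $|\xi|\le3X_0$.

Now take $X=4X_0$. The winding number is $1$, so all zeros of $UV$ lie in $|t|\le\rho:=8X_0$. This gives $|\psi_{kl}|\le\binom{m+n}{i}\rho^i$. On $|t|=2\rho$ we have $|t-\xi+S|\ge\rho$, so the resolvent is at most $2$ in modulus. Cauchy's inequality bounds $g_i$.
\end{proof}

\subsection{The finite places}
We use the following congruence. If $p$ is odd and $[\p,z]\in\{0,\pm1\}$, then
\begin{equation}\label{weyl}
(\p+z)^p=\p^p+z^p+p\cdot(\text{an integer combination of }z^a\p^c,\ c<p).
\end{equation}
Indeed, the coefficient of $z^a\p^c$, with $a+c+2j=p$, is $p!\,([\p,z]/2)^j/(a!\,c!\,j!)$. The estimate below is of the kind familiar from $p$-adic differential equations \cite{DR}.

\begin{lemma}\label{padic}
All $\xi,u_k,v_l$ are algebraic integers. If $p$ is odd and $i=k+l$, then
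\begin{equation}\label{ordpsi}
\ord\psi_{kl}\ge(i+2)\max\Bigl(\frac1{2p},\ \frac1p-\ord\xi\Bigr)-1 .
\end{equation}
In particular, $\ord(\xi^j\psi_{kl})\ge\frac{i+j}{2p}-1$ for $0\le j\le i$.
\end{lemma}

\begin{proof}
For real $\sigma$, let $\ord_\sigma(\sum a_jt^j)=\min(\ord a_j+j\sigma)$ be the Gauss valuation, extended to $\overline\QQ(t)$. It satisfies $\ord_\sigma(y^{(c)}/c!)\ge\ord_\sigma y-c\sigma$.

Let $p$ be any prime and $\sigma<0$. The term $(t-\xi)UV$ dominates in \eqref{wr}, so
\[
\ord_\sigma(t-\xi)+\ord_\sigma U+\ord_\sigma V=M\sigma .
\]
The three polynomials are monic and their degrees add up to $M$. Letting $\sigma\to0$ shows that their coefficients are integral.

Now let $p$ be odd. Put $L=\p_t+\xi-t$, $y=V/U$ and $\kappa=\ord_\sigma(\xi-t)=\min(\sigma,\ord\xi)$, and suppose $\sigma>0$ and $\sigma+\kappa<1/p$. By \eqref{weyl},
\[
\ord_\sigma\bigl(L^py-(\xi-t)^py\bigr)\ge\ord_\sigma y+1-p\sigma>\ord_\sigma y+p\kappa .
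\]
Therefore
\[
\ord_\sigma y=\ord_\sigma(L^py)-p\kappa\ge\ord_\sigma(Ly)-(p-1)\sigma-p\kappa>\ord_\sigma(Ly)+\sigma-1 .
\]
By \eqref{wr}, $Ly=-t^M/U^2$. Hence $\ord_\sigma U+\ord_\sigma V\ge(M+1)\sigma-1$, which gives $\ord\psi_{kl}\ge(i+2)\sigma-1$. Letting $\sigma$ increase to $\max(1/(2p),1/p-\ord\xi)$ proves \eqref{ordpsi}. The last claim follows by treating $\ord\xi\ge1/(2p)$ and $\ord\xi<1/(2p)$ separately.
\end{proof}

\subsection{Reduction modulo $p$}
Let $p$ be an odd prime. Call $\xi$ a \emph{unit root} if $\ord\xi=0$. Let $\bar m,\bar n\in[0,p)$ be the residues of $m,n$. If $p\nmid mn$, put
\[
m_p=\min(\bar m,\,p-\bar n),\qquad n_p=\min(\bar n,\,p-\bar m).
\]
This is the unique pair of positive integers with sum at most $p$ such that
\begin{equation}\label{core}
(m,n)\equiv(m_p,n_p)\quad\text{or}\quad(m,n)\equiv(-n_p,-m_p)\pmod p .
\end{equation}
If $p\mid mn$, put $m_p=n_p=0$. For $p\ge m$, the first statement below is close to the Schur-type congruence of \cite{GG}.

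\begin{lemma}\label{red}
Reduction maps the unit roots bijectively onto the nonzero roots of $H_{m_p,n_p}$ in $\overline{\mathbb F}_p$. It takes $u_k,v_l$ to the corresponding functions for $(m_p,n_p)$. In particular, the inertia group at $p$ fixes the unit roots, and their number is
\[
N_p=2\lfloor m_pn_p/2\rfloor .
\]
\end{lemma}

\begin{proof}
\emph{The map is defined.} At a unit root write the reductions of $U,V$ as $t^a\overline U$, $t^{a'}\overline V$, with $\overline U(0)\overline V(0)\ne0$. The coefficient of $t^{a+a'-1}$ in \eqref{wr} gives $a\equiv a'$. So $(\overline U,\overline V)$ solves \eqref{wr} for the parameters $(m-a',n-a)$. The lowest term of \eqref{ode} gives $a\equiv0$ or $a\equiv m+n$. Since $\psi_{n-a-1,m-a'-1}$ is a unit, \eqref{ordpsi} gives $(m-a')+(n-a)\le p$. Thus $p\nmid mn$ and $(m-a',n-a)=(m_p,n_p)$, and Lemma~\ref{pade} applies in characteristic $p$.

\emph{It is surjective.} By \eqref{grid} and Lemma~\ref{pade}, $(k+l+1)\Tr(x\psi_{kl})$ equals
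\[
mn(n-1)(m+1)\ \text{ for }(k,l)=(1,0),\qquad -mn(m-1)(n+1)\ \text{ for }(k,l)=(0,1),
\]
and vanishes otherwise. These expressions are invariant under $(m,n)\mapsto(-n,-m)$. Let $e(\zeta)$ be the number of unit roots reducing to a root $\zeta$ of $H_{m_p,n_p}$. Comparing the traces for $(m,n)$ and $(m_p,n_p)$ gives
\[
\sum_\zeta(e(\zeta)-1)\,\zeta\,\psi_{kl}(\zeta)=0\qquad(k<n_p,\ l<m_p).
\]
By Lemma~\ref{filt}, $e(\zeta)\equiv1\pmod p$ for $\zeta\ne0$.

\emph{It is injective.} It suffices to show that there are at most $m_pn_p$ unit roots, since their number is even. The expectation in \eqref{gue} annihilates the image of $X_{ij}-\p/\p X_{ji}$. By \eqref{weyl}, $\mathbb E(X_{ij}^pf)\equiv0\pmod p$ for every integer polynomial $f$. Hence $H_{m+p,n}\equiv x^{pn}H_{m,n}$. Using \eqref{dual} as well, we find that $H_{m,n}$ is congruent to a power of $x$ times $H_{\bar m,\bar n}$. This is enough if $\bar m+\bar n\le p$.

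Otherwise exactly $w=\bar m+\bar n-p$ hook lengths of the $\bar m\times\bar n$ rectangle equal $p$. The determinant in \eqref{def} then involves only $h_j$ with $j<2p$, so its coefficient of $x^e$ has valuation at least $-\lfloor e/p\rfloor$. Thus $x^{pw}$ divides $H_{\bar m,\bar n}$ modulo $p$, and $\bar m\bar n-pw=m_pn_p$.
\end{proof}

\begin{corollary}\label{van}
The following hold at every unit root.
\begin{itemize}
\item[(a)] If $p$ divides an integer in $[n-k,n+l]$ or in $[m-l,m+k]$, then $\ord\psi_{kl}>0$.
\item[(b)] If $(m,n)\equiv(c,c')\pmod p$ with $cc'>0$ and $|c|+|c'|\le i$, then $\ord g_i>0$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (a), $n_p\le k$ or $m_p\le l$. In case (b), $m_p+n_p\le i$.
\end{proof}

\subsection{Valuations of the roots}
\begin{definition}
An odd prime $p\nmid mn$ is \emph{clean} if $p^2>m+n$ and \eqref{core} holds modulo $2p$.
\end{definition}

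For $p\ge m$, part (a) of the next lemma is contained in \cite{GG}.

\begin{lemma}\label{slope}
Let $\xi\in\Z$ and let $p$ be an odd prime.
\begin{itemize}
\item[(a)] We have $\ord\xi\le1/(p-1)$.
\item[(b)] If $p$ is clean, then $\ord\xi\in\{0,1/(2p)\}$. Consequently, the wild inertia group at $p$ moves $\xi$ and $\xi^\nu$ unless $\xi$ is a unit root.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w_q$ be the number of hook lengths divisible by $q$. For any permutation $\pi$,
\begin{equation}\label{wq}
\sum_i\Bigl\lfloor\frac{n+i-\pi(i)}q\Bigr\rfloor\le\sum_i\Bigl(\Bigl\lfloor\frac{n+i}q\Bigr\rfloor-\Bigl\lfloor\frac iq\Bigr\rfloor\Bigr)=w_q .
\end{equation}
Write the determinant in \eqref{def} as $\sum a_ex^e$, where $e\equiv\varepsilon\pmod2$. By \eqref{const}, $\ord a_\varepsilon=-\sum_{s\ge1}w_{2p^s}$. Recall that $h_j=\sum_{a+2c=j}(-1/2)^cx^a/(a!\,c!)$.

(a) We have $\ord c!\le\sum_s\lfloor j/(2p^s)\rfloor$. So \eqref{wq} gives, for $e>\varepsilon$,
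\[
\ord a_e\ge\ord a_\varepsilon-\ord e!\ge\ord a_\varepsilon-\frac{e-\varepsilon}{p-1}.
\]
This bounds the valuation of every nonzero root.

(b) Adding $q$ to $m$ increases $w_q$ by $n$, and symmetrically. For $m,n<q$ we have $w_q=\max(0,m+n-q)$. It follows that for a clean prime
\[
w_p=2w_{2p}=(mn-m_pn_p)/p .
\]
As $j<p^2$, the coefficient of $x^a$ in $h_j$ has valuation at least $-(\lfloor j/p\rfloor+\lfloor a/p\rfloor)/2$. Since $\ord a_e$ is an integer, \eqref{wq} gives
\[
\ord a_e\ge-w_{2p}-\lfloor e/(2p)\rfloor\ge\ord a_\varepsilon-(e-\varepsilon)/(2p).
\]
So $\ord\xi\le1/(2p)$ on $\Z$. By Lemma~\ref{red}, exactly $2pw_{2p}$ elements of $\Z$ are not unit roots. By \eqref{const}, their valuations add up to $w_p-w_{2p}=w_{2p}$. Hence each of them equals $1/(2p)$.
\end{proof}

\section{Vanishing of traces}\label{sec-van}
From here on $n$ is sufficiently large, and all estimates are uniform in $m\le n$.

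\subsection{Choice of scale}
Let $\eta=10^{-3}$ and $\alpha=m/n$, and let $\|\cdot\|$ be the distance to the nearest integer. If $\|2\alpha\|\ge(\log n)^{-2000}$, call the pair \emph{generic} and put $Q=(\log n)^{2\cdot10^6}$. Otherwise call it \emph{special} and put $Q=(\log n)^{1000}$. Set
\[
K=n/Q,\qquad A=Q^{1-4\eta}.
\]
For a generic pair, $\|2\alpha\|\ge Q^{-\eta}$, and in particular $m\ge nQ^{-\eta}/2$. For a special pair, $|2m-qn|<K/Q$ for some $q\in\{0,1,2\}$.

We use the prime number theorem with error term $O(n/(\log n)^B)$ for every fixed $B$ \cite{MV}. The \emph{weight} of a set of primes is $\sum\log p$. Let $I\subset[nQ^{-\eta}/4,\,3n]$ be an interval with $K/10\le|I|\le10KQ^\eta$. For each integer $a\le A$, the primes with $ap\in I$ have weight $(1+o(1))|I|/a$. They exceed $KQ^{3\eta}/4$, so each has at most one multiple in any interval of length $20KQ^\eta$. Hence the set
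\[
\PP(I)=\{p:\ ap\in I\text{ for some }a\le A\}
\]
has weight $(1+o(1))|I|\log A$. Asymptotically half of this comes from odd $a$ and half from even $a$.

\subsection{Key proposition}
Call a function $\varphi$ on $\Z$ \emph{admissible} if it commutes with the Galois action and its values are algebraic integers of modulus at most $e^K$. Put
\[
T_\varphi(f)=\sum_{\xi\in\Z}\varphi(\xi)\,\xi\,f(\xi).
\]

\begin{proposition}\label{key}
If $\varphi$ is admissible, then $T_\varphi(\psi_{kl})=0$ for $K\le k+l\le KQ^\eta$.
\end{proposition}

\begin{proof}
\emph{A criterion.} Let $K\le i\le3KQ^\eta$. Let $f$ be either $\psi_{kl}$ with $k+l=i$, in which case we put $j=0$, or $x^jg_i$ with $j\le i$. Then $T_\varphi(f)\in\ZZ$.

Suppose we have a set of primes $p>i$, of weight at least $\gamma i\log A$, for each of which $\ord f>0$ at all unit roots. Because of the factor $\xi$, every term of $T_\varphi(f)$ has positive valuation at these primes, so they divide $T_\varphi(f)$. For odd $p\le i$, Lemma~\ref{padic} gives $\ord T_\varphi(f)\ge(i+j)/(2p)-1$. Thus, if $T_\varphi(f)\ne0$, Mertens' estimate yields
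\[
\log|T_\varphi(f)|\ge\tfrac12(i+j)\log i+\gamma(1-4\eta)\,i\log Q-O(i).
\]
By Lemma~\ref{arch}, the left side is at most $i\log(n\rho/i)+O(i)$ in the first case, and at most $(i+j)\log\rho+O(i)$ in the second. Since $n/i\le Q$ and $\log\log n\le\eta\log Q$, we obtain
\[
\gamma(1-4\eta)\le\tfrac32+\eta,\qquad\text{respectively}\qquad\gamma(1-4\eta)\le(1+j/i)(\tfrac12+\eta).
\]
Therefore
\begin{equation}\label{crit}
T_\varphi(\psi_{kl})=0\ \text{ if }\gamma\ge1.54,\qquad T_\varphi(x^jg_i)=0\ \text{ if }\gamma\ge0.51(1+j/i).
\end{equation}
Now fix $k,l$ with $i=k+l\in[K,KQ^\eta]$.

\emph{Generic pairs.} Let $I=[n-k,n+l]$ and $J=[m-l,m+k]$. By Corollary~\ref{van}(a) we may use $\PP(I)\cup\PP(J)$. If a prime lies in both sets, with $ap\in I$ and $a'p\in J$, then $|a'/a-\alpha|\le3i/n$. Hence $\|a\alpha\|\le3Q^{-3\eta}$.

Two integers $a$ with this property cannot differ by $1$ or $2$, as that would give $\|2\alpha\|\le12Q^{-3\eta}$. So the sum of their reciprocals up to $A$ is at most $\frac13\log A+O(1)$. The union therefore has weight at least $(\frac53-o(1))\,i\log A$, and \eqref{crit} applies.

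\emph{The resolvent for special pairs.} Let $K\le i'\le3KQ^\eta$. If $q=0$, Corollary~\ref{van}(b) applies to $g_{i'}$ and the primes in $\PP([n-i'+m,\,n-1])$. This gives $\gamma=1-o(1)$.

If $q=1$ or $2$, write $n=rm+s$ with $r=2/q$ and $s=o(K)$. Take the primes attached to the two intervals formed by the numbers $m-c$ with
\[
|s|+1\le|c|\le(i'-|s|)/(r+1).
\]
For such a prime $(m,n)\equiv(c,rc+s)$, and Corollary~\ref{van}(b) applies. This gives $\gamma=2/(r+1)-o(1)$. By \eqref{crit},
\begin{equation}\label{resvan}
T_\varphi(x^jg_{i'})=0\quad\text{for}\quad
\begin{cases}j\le i'/2,& q=0,2,\\ j\le2i'/7,& q=1.\end{cases}
\end{equation}

\emph{The cases $q=0,2$.} By interpolation, $\psi_{kl}=g_i[f]$ with $\deg f\le i$. Lemma~\ref{mom} expresses this through $x^jg_{i'}$ with $j\le i\le i'-j$ and $i'\le3i$. So \eqref{resvan} gives the claim.

\emph{The case $q=1$.} Suppose first that $l\le0.3i$. Take the primes having a multiple $ap$, $a\le A$, such that
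\[
a\text{ is odd and }ap\in[n-k,n+l],\qquad\text{or}\qquad a\text{ is even and }ap\in[n-k,n]\cup[2m,2m+2k].
\]
Corollary~\ref{van}(a) applies to all of them. Since $n-2m=o(K)$, their weight is
\[
(1+o(1))\,\tfrac12(i+3k)\log A\ge(1.55-o(1))\,i\log A .
\]
So $T_\varphi(\psi_{kl})=0$. If $k\le0.3i$, the same argument works with $[n,n+l]\cup[2m-2l,2m]$ for even $a$.

At most $\lfloor0.4i\rfloor+1$ values of $k$ remain. If $\deg f\le0.4i$, Lemma~\ref{mom} expresses $g_i[f]$ through $x^jg_{i'}$ with $j/i'\le j/(i+j)\le2/7$. Hence $T_\varphi(g_i[f])=0$ by \eqref{resvan}. Choosing $f$ to vanish at all the remaining values but one finishes the proof.
\end{proof}

\subsection{Transitivity and systems of few blocks}
\begin{lemma}\label{good}
There are $\gg n/(Q^2\log n)$ clean primes with $K<p\le KQ^\eta$ and $\max(m_p,n_p)>2K$.
\end{lemma}

\begin{proof}
Let $A'=\lceil Q^{1-\eta}\rceil$. By Dirichlet's theorem, some $a\in\{A',2A',\dots,100A'\}$ has $2a\alpha\equiv\pm\theta\pmod2$ with $0\le\theta\le1/50$. With the same sign, take the primes $p$ such that
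\[
n/p=2a\pm y,\qquad 1/5\le y\le2/5 .
\]
They fill an interval of length $\gg n/Q^2$, and $KQ^\eta\ll p\le KQ^\eta$. We have
\[
(m,n)\equiv\pm\bigl((\theta+\alpha y)p,\ yp\bigr)\pmod{2p}.
\]
The two entries in parentheses are positive integers with sum less than $p$, and $yp>2K$.
\end{proof}

\begin{lemma}\label{constant}
Suppose $\varphi$ takes $r\le K$ distinct values and $\varphi,\varphi^2,\dots,\varphi^r$ are admissible. Then $\varphi$ is constant.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{key} to $1,\varphi,\dots,\varphi^{r-1}$. By the Vandermonde determinant, each level set $\Omega$ of $\varphi$ satisfies
\[
\sum_{\xi\in\Omega}\xi\,\psi_{kl}(\xi)=0\qquad(K\le k+l\le KQ^\eta).
\]
Let $p$ be a prime from Lemma~\ref{good}. On the roots of $H_{m_p,n_p}$ in $\overline{\mathbb F}_p$, let $f$ equal $x$ at the reductions of the unit roots in $\Omega$, and $0$ elsewhere. By Lemma~\ref{red}, $\Tr(f\psi_{kl})=0$ whenever $k+l\ge K$, because $m_p+n_p\le p\le KQ^\eta$. Lemmas~\ref{filt} and~\ref{idem}, with $D=\lceil K\rceil-1$, show that $f=0$ or $f=x$. So all the unit roots lie in a single level set.

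The wild inertia group acts through a $p$-group. Since $r<p$, it preserves each level set. By Lemma~\ref{slope}(b), a level set without unit roots has cardinality divisible by $p$.

If there were two level sets $\Omega,\Omega'$, every prime from Lemma~\ref{good} would thus divide $|\Omega||\Omega'|\le n^4$. Five of these primes already have a larger product.
\end{proof}

Put $L=n/(\log n)^{2\cdot10^6+4}$, so that $L\le K/(\log n)^4$.

\begin{proposition}\label{few}
The group $G$ is transitive on $\Z$, and it preserves no partition of $\Z$ into $r$ blocks with $2\le r\le L$.
\end{proposition}

\begin{proof}
For transitivity, apply Lemma~\ref{constant} to the indicator function of an orbit.

Suppose a partition as in the statement exists. Choose an odd prime $p=O(\log n)$ not dividing $mn(n^2-1)$. By Lemma~\ref{red} there are unit roots at $p$. Their number is less than $p^2$, and their reductions are distinct. By the Vandermonde determinant, the sums $\sum_{\xi\in B}\xi^j$ for $1\le j\le p^2$ determine which unit roots lie in the block $B$. So for some such $j$ this sum depends on $B$.

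Let $\varphi(\xi)$ be this sum for the block containing $\xi$. Then $\varphi$ is nonconstant and takes at most $L$ values, and $\log|\varphi|\le O(\log^3n)$. This contradicts Lemma~\ref{constant}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}
We first examine the primitivity of $G$ on the roots of $R_{m,n}$. A nontrivial block system there gives a $G$-invariant partition of $\Z$ into $r\ge2$ blocks of size $s$, where
\[
rs=mn-\varepsilon,\qquad \nu\mid s,\qquad s\ge2\nu .
\]
By Proposition~\ref{few}, $r>L$.

\subsection{Large blocks}
\begin{lemma}\label{dir}
Fix $B>0$ and put $\Lambda=(\log n)^B$. Suppose that $m$ and two integers $z_1,z_2$ lie in $[n/\Lambda,\,n\Lambda]$. For large $n$ there is a clean prime $p$ such that $N_p\le p^2/16$ and the residues of $z_1,z_2$ modulo $p$ exceed $3p/4$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is a positive integer $a=O(\Lambda^6)$ with $\|az/n\|\le1/(40\Lambda^2)$ for $z=m,z_1,z_2$. Choose a prime $p$ with
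\[
n/p=2a-y,\qquad 1/(10\Lambda)\le y\le1/(5\Lambda).
\]
Each $z\in\{m,n,z_1,z_2\}$ is then congruent modulo $2p$ to an integer in $(-p/4,0)$.
\end{proof}

Suppose $s>L$. Then $r,s<n^2/L$ and $m>L^2/n$, so Lemma~\ref{dir} applies with $z_1=r$ and $z_2=s$. The wild inertia group at the resulting prime acts through a $p$-group. It therefore preserves more than $3p/4$ blocks, and in each of them it fixes more than $3p/4$ roots. But by Lemma~\ref{slope}(b) it fixes only $N_p\le p^2/16$ elements of $\Z$. Hence $s\le L$.

\subsection{Small blocks}
\begin{lemma}\label{div}
For every odd prime $p>s$ we have $s\mid N_p$.
\end{lemma}

\begin{proof}
A block containing a unit root is preserved by the inertia group. By Lemma~\ref{slope}(a), the inertia orbit of any other element of $\Z$ has at least $p-1\ge s$ elements. So the block contains only unit roots.
\end{proof}

We shall use the Siegel--Walfisz theorem \cite{MV} in the following form: for fixed $B$, an interval in $[n/3,2n]$ of length at least $n/(2\log n)$ contains primes in every reduced residue class to any modulus below $(\log n)^B$. By the prime number theorem, such an interval also contains three primes at mutual distance $O(\log n)$.

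The next lemma follows Erd\H os's proof of the Sylvester--Schur theorem \cite{Er}. We also need P\'olya's theorem \cite{Po} that the largest prime factor of $(X+c)(X+c')$ tends to infinity with $X$, for fixed $c\ne c'$.

\begin{lemma}\label{smooth}
Let $s\ge4$ be even, and let $\Delta\le n/\log n$ be a positive multiple of $s$. Let $X\in[n/2,n]$ be an integer. Suppose $X+c$ has no prime factor above $\Delta$ whenever $c$ is even, $0<c<\Delta$ and $s\nmid c$. If $n$ is large, then $\Delta=s=4$.
\end{lemma}

\begin{proof}
If $\Delta>4$, two of the values $c=2,4,6$ qualify, so $\Delta\to\infty$ with $n$ by P\'olya's theorem. Replace $s$ by a divisor equal to $4$ or to twice an odd prime. Let $\mathcal C$ be the resulting set of values $c$; then $|\mathcal C|\ge\Delta/4$.

A residue class modulo $p^j$ contains at most $|\mathcal C|/p^j+2$ elements of $\mathcal C$ if $p\nmid s$. It contains at most $\Delta/p^j+1$ in any case, and at most one if $p^j\ge\Delta$. Factoring $\prod_{c\in\mathcal C}(X+c)$ gives
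\[
|\mathcal C|\log(n/2)\le|\mathcal C|\log\Delta+O(\Delta)+\pi(\Delta)\log2n .
\]
Hence $\log(n/\Delta)\ll1+\log n/\log\Delta$. Since $\Delta\to\infty$, this forces first $\Delta=n^{1-o(1)}$ and then $n/\Delta=O(1)$, a contradiction.
\end{proof}

\begin{proposition}\label{prim}
If $G$ is imprimitive on the roots of $R_{m,n}$, then $(m,n)\in\mathcal E$ and $s=4$.
\end{proposition}

\begin{proof}
We know that $4\le s\le L$ and $mn\equiv\varepsilon\pmod s$. We apply Lemma~\ref{div} to various primes.

\emph{Case 1: $m\le n/\log n$.} For $0.6n<p<n$ we have $m_pn_p=m(n-p)$.

If $m$ is odd, it follows that $s\mid mp+1-2\varepsilon$. Then $m$ is prime to $s$ and all these primes are congruent modulo $s$. So $s=O(\log n)$, and the Siegel--Walfisz theorem gives a contradiction.

Thus $m$ is even and $s\mid mp$, so $s\mid m$. Let $c$ be even with $0<c<m$, and let $p>m$ divide $n+c$. Then $N_p=c(p-m)$, so $s\mid c$. Lemma~\ref{smooth}, with $\Delta=m$ and $X=n$, gives $m=s=4$. The choice $c=2$ shows that $n+2=2^a3^b$.

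\emph{Case 2: $m>n/\log n$.} For $n<p<m+n$ we obtain
\[
(p-m)(p-n)\equiv\delta\pmod s,
\]
where $\delta=1$ if $m,n$ are both even and $\delta=0$ otherwise. For three such primes, $s$ divides $(p-p')(p-p'')(p'-p'')$, so $s=O(\log^3n)$. By the Siegel--Walfisz theorem we may take $p\equiv\pm1\pmod s$. Therefore
\[
m+n\equiv1+\varepsilon-\delta\equiv-(m+n)\pmod s .
\]
This excludes $m+n$ odd. If $m,n$ are odd, it gives $s=4$ and $m\equiv n\pmod4$. If $m,n$ are even, it gives $s\mid m+n$.

\emph{Case 2a: $n-m>n/\log n$.} For $(m+n)/2<p<n$ we have $N_p=m(n-p)$. If $m,n$ are odd, all these primes would be congruent to $n$ modulo $4$, which is false.

If $m,n$ are even, we get $s\mid m$ and hence $s\mid n$. Now take a prime with $\max(m,n/2)<p<(m+n)/2$. Then $N_p=(p-m)(2p-n)\equiv2p^2\pmod s$, which is impossible.

\emph{Case 2b: $n-m\le n/\log n$.} If $m,n$ are even, take a prime with $0.55n<p<0.6n$. Then $N_p=(2p-m)(2p-n)\equiv4p^2\pmod s$, so $s=4$.

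For either parity, then, $s=4$ and $4$ divides $\Delta:=n-m$. Since $s\ge2\nu$, we have $\Delta>0$. Let $c\equiv2\pmod4$ with $0<c<\Delta$, and suppose that a prime $p>\Delta$ divides $m+c$. With $c'=\min(c,\Delta-c)$ we find
\[
N_p=c'(p-\Delta+c')\equiv2\pmod4,
\]
which is impossible. Lemma~\ref{smooth}, with $X=m$, gives $\Delta=4$. The choice $c=2$ shows that $m+2=2^a3^b$.
\end{proof}

\subsection{From primitivity to the wreath product}
Let $\overline G$ be the Galois group of $R_{m,n}$. By Propositions~\ref{few} and~\ref{prim}, both Theorem~\ref{main} and Proposition~\ref{exc} will follow once we show that $G\supset[W,W]$ whenever $\overline G$ is primitive.

We use Mar\'oti's theorem \cite{Ma}. A primitive group of degree $d>24$ either has order less than $d^{1+\log_2d}$, or lies between $(A_c)^k$ and $S_c\wr S_k$. In the second case $S_c$ acts on $j$-element subsets, $j\le c/2$, and the wreath product has the product action of degree $d=\binom cj^k$.

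\begin{lemma}
If $\overline G$ is primitive, then $\overline G\supset A_d$.
\end{lemma}

\begin{proof}
For each prime of Lemma~\ref{good} we have $m_pn_p<mn$, so $p$ divides $|\overline G|$ by Lemma~\ref{slope}(b). There are so many of these primes that the first alternative is excluded. In the second alternative $k\le\log_2d<K$, so $c>K$. As $d\le n^2$, we get $jk\le2$.

Suppose $jk=2$. Then $K<c\le n+1$ and $m\ge d/n\gg K^2/n$. Apply Lemma~\ref{dir} with $z_1=z_2=c$. The wild inertia group acts through a $p$-subgroup of $S_c$ or of $S_c\times S_c$, and it fixes more than $3p/4$ letters in each factor. So it fixes at least $\binom{\lceil3p/4\rceil}2$ roots of $R_{m,n}$. By Lemma~\ref{slope}(b) it fixes at most $N_p\le p^2/16$ of them, a contradiction. Hence $j=k=1$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{main} and Proposition~\ref{exc}.}
Assume $\overline G\supset A_d$, and let $\Gamma$ be the last term of the derived series of $G$. It is perfect, lies in $[W,W]$, and maps onto $A_d$. Its orbits on $\Z$ form a $G$-invariant partition into at most $\nu$ blocks. By Proposition~\ref{few}, $\Gamma$ is transitive on $\Z$.

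Regard the kernel $\mathcal K$ of $\Gamma\to A_d$ as an $A_d$-submodule of $(\ZZ/\nu)^d$. Suppose some vector in $\mathcal K$ has two entries of different parity. Subtracting its image under a suitable $3$-cycle gives a vector supported on three coordinates and having an odd entry $u$. Repeat this with a $3$-cycle through that coordinate and two coordinates outside the support. We obtain a vector whose only nonzero entries are $u$ and $-u$. Its images under $A_d$ generate all vectors of sum zero, so $\Gamma=[W,W]$.

Otherwise, let $\Gamma_1$ be the image of $\Gamma$ in its action on the $2d$ numbers $\xi^{\nu/2}$, $\xi\in\Z$. It is perfect and transitive, and the kernel of $\Gamma_1\to A_d$ lies in $\{\pm1\}$. A point stabilizer has index $2$ in the preimage of $A_{d-1}$. Since $A_{d-1}$ is simple, the kernel is $\{\pm1\}$ and the stabilizer maps isomorphically onto $A_{d-1}$.

Thus $\Gamma_1$ is a perfect double cover of $A_d$ in which a product of two disjoint transpositions lifts to an involution. In the unique perfect double cover of $A_d$, however, such lifts have order $4$ \cite{S11}. So this case does not occur. \qed

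\begin{thebibliography}{99}
\bibitem{BDY} M. Bertola, B. Dubrovin, D. Yang, Simple Lie algebras, Drinfeld--Sokolov hierarchies, and multi-point correlation functions, Mosc. Math. J. 21 (2021).
\bibitem{BDS} N. Bonneux, C. Dunning, M. Stevens, Coefficients of Wronskian Hermite polynomials, Stud. Appl. Math. 144 (2020), arXiv:1909.03874.
\bibitem{BH} E. Br\'ezin, S. Hikami, Characteristic polynomials of random matrices, Comm. Math. Phys. 214 (2000).
\bibitem{Cl} P. A. Clarkson, The fourth Painlev\'e equation and associated special polynomials, J. Math. Phys. 44 (2003).
\bibitem{Co} R. F. Coleman, On the Galois groups of the exponential Taylor polynomials, Enseign. Math. 33 (1987).
\bibitem{De} Z. Deng, A proof of the irreducibility conjecture for Legendre polynomials, arXiv:2609.22336.
\bibitem{DR} B. Dwork, P. Robba, On ordinary linear $p$-adic differential equations, Trans. Amer. Math. Soc. 231 (1977).
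\bibitem{Er} P. Erd\H os, A theorem of Sylvester and Schur, J. London Math. Soc. 9 (1934).
\bibitem{GD} I. M. Gelfand, L. A. Dickey, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, Russian Math. Surveys 30 (1975).
\bibitem{GG} C. Grosu, C. Grosu, The irreducibility of some Wronskian Hermite polynomials, arXiv:2007.00065.
\bibitem{Ma} A. Mar\'oti, On the orders of primitive groups, J. Algebra 258 (2002).
\bibitem{MR} D. Masoero, P. Roffelsen, Poles of Painlev\'e IV rationals and their distribution, SIGMA 14 (2018), 002.
\bibitem{MV} H. L. Montgomery, R. C. Vaughan, \emph{Multiplicative Number Theory I}, Cambridge University Press, 2007.
\bibitem{Ng} K.-H. Nguyen-Dang, Arithmetic of Jacobi polynomials, arXiv:2611.35364.
\bibitem{NY} M. Noumi, Y. Yamada, Symmetries in the fourth Painlev\'e equation and Okamoto polynomials, Nagoya Math. J. 153 (1999).
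\bibitem{Po} G. P\'olya, Zur arithmetischen Untersuchung der Polynome, Math. Z. 1 (1918).
\bibitem{Ro} D. P. Roberts, Discriminants of some Painlev\'e polynomials, in \emph{Number Theory for the Millennium III}, A K Peters, 2002.
\bibitem{S11} I. Schur, \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, J. Reine Angew. Math. 139 (1911).
\bibitem{S31} I. Schur, Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome, J. Reine Angew. Math. 165 (1931).
\end{thebibliography}

\end{document}
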